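# Linear-time tree-sparse projection by list trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jin, Li and Wang gave approximation schemes for head and tail projection onto the tree sparsity model. We give a short, self-contained proof of their theorem. We run the standard dynamic program with textbook list trimming, merge lists by trying all pairs, and show that the lists stay short. The proof also removes the factor $(\log\log\log n)^2$ from their tail bound, so both problems take $O(n/\varepsilon)$ time for every sparsity $k$.

## 1. Introduction

Fix $b\ge2$. Let $T$ be a complete $b$-ary tree with $n$ nodes and weights $w(v)\ge0$, and let $1\le k\le n$. A set $S$ is *feasible* if it is a subtree that contains the root and has at most $k$ nodes. The *head* problem is to maximize $w(S)$, and the *tail* problem is to minimize $w(T\setminus S)$. The two problems have the same optimal solutions $S^*$, but approximating one does not approximate the other.

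### Known results

The exact problem can be solved in $O(nk)$ time [4]. Hegde, Indyk and Schmidt [7] gave nearly linear time approximations that may use more than $k$ nodes. Backurs, Indyk and Schmidt [1] gave nearly linear time approximation schemes that respect the bound $k$ and also handle unbalanced trees. Mucha, Węgrzycki and Włodarczyk [10] improved these to $O(\varepsilon^{-1}n\log(n/\varepsilon)\log^3n\log W)$ time for integer weights at most $W$. Bringmann, Künnemann and Węgrzycki [3] obtained $\tilde O(n^{3/2}/\sqrt\varepsilon)$ time, independent of $W$.

To my knowledge, the only earlier linear-time schemes are those in the main theorem of Huang, Jin, Li and Wang [8, Theorem 9]. Below, $\gamma\in(0,1)$ is a fixed constant.

| Problem | Time in [8] |
|---|---|
| $(1-\varepsilon)$ head, all $k$ | $O(n/\varepsilon)$ |
| $(1+\varepsilon)$ tail, all $k$ | $O(\varepsilon^{-1}n(\log\log\log n)^2)$ |
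| $(1+\varepsilon)$ tail, $k\le n^{1-\gamma}$ | $O(n+\varepsilon^{-2}n/\log n)$ |

### Our result

**Theorem.** *For $0<\varepsilon\le1$, there are deterministic algorithms that find a feasible $S$ with*

1. *$w(S)\ge(1-\varepsilon)\,w(S^*)$, in time $O(n/\varepsilon)$;*
2. *$w(T\setminus S)\le(1+\varepsilon)\,w(T\setminus S^*)$, in time $O(n/\varepsilon)$;*
3. *$w(T\setminus S)\le(1+\varepsilon)\,w(T\setminus S^*)$, in time $O(n+k\varepsilon^{-3}\log^8n)$.*

This implies every row of the table, including the dependence on $\varepsilon$. Part 1 is the first row, and part 2 improves the second. For the third row, use part 2 when $\varepsilon\le1/\log n$, since then $n/\varepsilon\le\varepsilon^{-2}n/\log n$. Otherwise part 3 takes $O(n+n^{1-\gamma}\log^{11}n)=O(n)$ time.

The statement in [8] concerns the $\ell_p$ norm of a signal $x$. As there, it follows by setting $w(v)=|x_v|^p$ and taking $p$-th roots. A constant $\varepsilon>1$ is covered by $\varepsilon=1$. As in [8], $b$ is a constant and operations on weights have unit cost. We use arithmetic, comparisons and square roots.

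### What is new

The proof in [8] uses a specially designed fast approximate convolution, several weight discretizations, and a Four Russians lookup table. It treats three ranges of levels by different methods. We need none of this machinery. Our only algorithmic tools are radix sort and linear-time selection [2].

The dynamic program [4] and list trimming ([9]; [5, §35.5]) are classical. Level-dependent accuracy appears in [8] and [6]. Ranking nodes by subtree weight also comes from [8], and Section 5 is a variant of a pruning step there.

The new ingredient is a bound on the lengths of the trimmed lists. The number of nodes decreases geometrically with height. It therefore suffices that list lengths be polynomial in the *height*, on average, with no factor $\log n$. For the head problem this holds automatically. For the tail problem it holds after we cap the weights and add a constant to the objective.

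## 2. The dynamic program

Pad the last level with leaves of weight zero, so that $T$ is perfect. This multiplies $n$ by at most $b+1$, and the padding can be deleted from any solution. We also allow the solution $\emptyset$, which can be replaced by the root alone.

Leaves have height $0$, and the root has height $h\le\log_2n$. Let $T_v$ consist of $v$ and its descendants. If $v$ has height $i$, then $b^i\le|T_v|<2b^i$. In particular, at most $n/b^i$ nodes have height $i$.

A set $F$ is *closed* if it contains all descendants of its members. A *rooted part* of a closed set $F$ is a subset $A$ for which $F\setminus A$ is closed. Its *value* is

$$
\begin{cases}
w(A) & \text{for the head problem (larger is better)},\\
w(F\setminus A)+\delta|F| & \text{for the tail problem (smaller is better)}.
\end{cases}
$$

The number $\delta>0$ is chosen in Section 4. We say that $A'$ *$\rho$-dominates* $A$ if $|A'|\le|A|$ and the value of $A'$ is at most a factor $\rho$ worse than that of $A$.

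To *$\eta$-trim* a collection of rooted parts, first keep one of best value for each size. Then scan these by increasing size, discarding each one that is $(1+\eta)$-dominated by the last one kept.

Let $r\ge1$ be the least integer with $b^r\ge1/\varepsilon$, and put $R=b^r=\Theta(1/\varepsilon)$. Set

$$
\eta_i=0\quad(i\le r),\qquad \eta_{r+j}=\frac{\varepsilon}{4bj^2}\quad(j\ge1).
$$

**Algorithm.** Visit the nodes bottom-up. At a node $v$ of height $i$, compute a list $L_v$ of rooted parts of $T_v$:

1. Set $F=\emptyset$ and $L=\{\emptyset\}$.
2. For each child $z$ of $v$, replace $F$ by $F\cup T_z$, and replace $L$ by the $\eta_i$-trim of $\{A\cup B:A\in L,\ B\in L_z\}$.
3. Set $L_v=\{\emptyset\}\cup\{A\cup\{v\}:A\in L\}$.

Return the best entry of size at most $k$ in the list of the root.

An entry is stored as its size, its value, and pointers to the entries that formed it. With subtree weights precomputed, forming an entry takes $O(1)$ time. The output set is recovered in $O(n)$ time.

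**Lemma 1 (accuracy).** *If the algorithm builds a list for the set $F$, then every rooted part of $F$ is $(1+\varepsilon)$-dominated by an entry of that list.*

*Proof.* Call a list *$\rho$-good* if every rooted part is $\rho$-dominated by an entry. Sizes and values add under the unions in step 2, so the unions from two $\rho$-good lists form a $\rho$-good collection. Trimming multiplies $\rho$ by at most $1+\eta_i$. Adding $v$ in step 3 increases every size by $1$ and every value by the same nonnegative number, so $L_v$ is as good as $L$.

There are at most $b$ trims at each node. By induction, every list is $\rho$-good for

$$
\rho=\prod_i(1+\eta_i)^b\le\exp\Big(\frac\varepsilon4\sum_{j\ge1}j^{-2}\Big)\le e^{\varepsilon/2}\le1+\varepsilon.\qquad\square
$$

Along a trimmed list at height $r+j$, sizes strictly increase, and each value improves on the previous one by a factor greater than $1+\eta_{r+j}$. This gives a counting rule.

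> **(∗)** In such a list, at most $O(\varepsilon^{-1}j^2\log Q)$ entries have values in any given interval $[a,Qa]$, where $a>0$ and $Q\ge2$.

**Lemma 2 (time).** *Suppose there are numbers $y_v\ge0$ whose sum over the nodes of height $i$ is at most $n/b^i$, for every $i$. Suppose also that every trimmed list at a node $v$ of height $r+j$, $j\ge1$, has length*

$$
O\big(\varepsilon^{-1}j^2\,(j+\log(1+y_v))\big).\tag{1}
$$

*Then the algorithm takes $O(n/\varepsilon)$ time in total, and $O(\varepsilon^{-2}\log^7n)$ time at any one node.*

*Proof.* At height $i\le r$, lists have length at most $2b^i$, so a node costs $O(b^{2i})$ with counting sort. These heights cost $O(\sum_{i\le r}nb^i)=O(n/\varepsilon)$ in total. The squared list lengths at height $r$ also sum to $O(n/\varepsilon)$.

Now consider height $r+j$. Since $\log^2(1+y)=O(y)$, the squared list lengths there sum to

$$
O\Big(\varepsilon^{-2}j^4\sum_v(j^2+y_v)\Big)=O\Big(\varepsilon^{-2}j^6\frac n{Rb^j}\Big)=O\Big(\frac{j^6}{b^j}\cdot\frac n\varepsilon\Big).
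$$

Each list enters at most one merge, and merging lists of lengths $\ell,\ell'$ creates $\ell\ell'\le\ell^2+\ell'^2$ candidates. So the same bound holds for the number of candidates at this height.

Their sizes are less than $2Rb^j\le R^{j+2}$. Radix sort in base $R$ therefore orders the candidates of a merge in $j+2$ passes, each costing $O(R)$ plus $O(1)$ per candidate. Trimming is then a linear scan. There are at most $n/(Rb^j)$ nodes at this height, so it costs $O(j^7b^{-j}n/\varepsilon)$. The sum over $j$ is $O(n/\varepsilon)$.

For a single node, use $j\le\log_2n$ and $y_v\le n$. Lists then have length $O(\varepsilon^{-1}\log^3n)$, and there are $O(\log n)$ sorting passes. $\square$

It remains to establish (1) for each problem.

## 3. The head problem

Consider a trimmed list for a set $F$ at a node of height $r+j$. If $w(F)=0$, the list is $\{\emptyset\}$, so assume $w(F)>0$.

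For each $z\in F$ of height $r$, take $T_z$ together with the ancestors of $z$ in $F$. This gives at most $b^j$ rooted parts, each of size less than $2R+j$, which together cover $F$. One of them has weight at least $w(F)/b^j$.

By Lemma 1, the list has an entry of size less than $2R+j$ and weight at least $w(F)/(2b^j)$. Fewer than $2R+j$ entries precede it. All later entries have weights in $[w(F)/(2b^j),\,w(F)]$, so by (∗) there are $O(j^3/\varepsilon)$ of them.

Thus (1) holds with $y_v=0$. Since $1/(1+\varepsilon)\ge1-\varepsilon$, Lemmas 1 and 2 prove part 1. $\square$

## 4. The tail problem

Assume $k<n$. Write $\mathrm{OPT}=w(T\setminus S^*)$ and $u(v)=w(T_v)$. Order the nodes by decreasing $u$, breaking ties in breadth-first order. Ancestors then precede their descendants. The algorithm never sorts by this order; it only selects initial segments, which takes linear time.

Call the first $k$ nodes *heavy* and the others *light*. Let $\lambda$ be the largest value of $u$ on a light node. If $\lambda=0$, the heavy nodes form a solution with tail $0$. So assume $\lambda>0$.

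### Capping the weights

Define

$$
\hat u(v)=\min\{u(v),\lambda|T_v|\},\qquad \hat w(v)=\hat u(v)-\sum_{z\text{ child of }v}\hat u(z).
$$

The subtracted sum is at most $u(v)$ and at most $\lambda|T_v|$, so $\hat w\ge0$. Also $\hat w(T_v)=\hat u(v)$.

**Lemma 3.** *For every feasible $S$, we can find in $O(n)$ time a feasible $S'$ with*

$$
w(T\setminus S')\le\hat w(T\setminus S)\le w(T\setminus S).
$$

*Proof.* The set $T\setminus S$ is a disjoint union of maximal subtrees $T_z$, which gives the second inequality. Add to $S$ each of these subtrees for which $u(z)>\lambda|T_z|$. If this adds $q$ nodes, the enlarged tree has $w$-tail exactly $\hat w(T\setminus S)-\lambda q$.

Let $S'$ consist of the first $k$ nodes of the enlarged tree, or all of it if it has fewer. Then $S'$ is feasible, and at most $q$ nodes were dropped. Each dropped node has at least $k$ predecessors in the order, so it is light and has weight at most $\lambda$. $\square$

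Hence $w$ and $\hat w$ have the same optimal tail, and it suffices to approximate it for $\hat w$. From now on we write $w,u$ for $\hat w,\hat u$, and keep the order and the labels heavy and light. Heavy nodes still have $u\ge\lambda$, and $u$ is unchanged on light nodes. In addition,

$$
w(F)\le\lambda|F|\quad\text{for every closed }F.\tag{2}
$$

### Choosing the constant $\delta$

Put $s(X)=\sum_{z\in X}\sqrt{u(z)}$.

**Lemma 4.** *If $X$ is closed, then $s(X)^2\le12\,|X|\,w(X)$.*

*Proof.* The nodes of $X$ at height $i$ have disjoint subtrees inside $X$, each of size at least $2^i$. So there are at most $|X|/2^i$ of them, and their $u$-values sum to at most $w(X)$. By Cauchy–Schwarz, they contribute at most $2^{-i/2}\sqrt{|X|\,w(X)}$ to $s(X)$. Finally, $\sum_{i\ge0}2^{-i/2}=2+\sqrt2<\sqrt{12}$. $\square$

Let $\sigma>0$ be the sum of $\sqrt{u(z)}$ over all light nodes, and run the algorithm with

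$$
\delta=\frac{\sigma^2}{12n^2}.
$$

The light nodes have the $n-k$ smallest values of $u$, and $|T\setminus S^*|\ge n-k$. Hence $\sigma\le s(T\setminus S^*)$, and Lemma 4 gives $\delta n\le\mathrm{OPT}$. By Lemma 1, the output $S$ satisfies $w(T\setminus S)+\delta n\le(1+\varepsilon)(\mathrm{OPT}+\delta n)$. Therefore

$$
w(T\setminus S)\le(1+2\varepsilon)\,\mathrm{OPT}.\tag{3}
$$

### The lists are short

For a node $v$ of height $i$, let $\sigma_v$ be the sum of $\sqrt{u(z)}$ over the light nodes of $T_v$, and set

$$
y_v=\frac n{b^i}\cdot\frac{\sigma_v}\sigma .
$$

The subtrees at height $i$ are disjoint, so these numbers sum to at most $n/b^i$, as Lemma 2 requires.

Consider a trimmed list for a set $F$ at a node $v$ of height $r+j$. If $|F|<R$, the list has at most $R$ entries. So assume $R\le|F|<2Rb^j$. Let $g$ be the number of heavy nodes in $F$, and divide the entries $A$ into three groups.

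**Entries with $g-R<|A|<g+R$.** Sizes are distinct, so there are fewer than $2R$ of these.

**Entries with $|A|\le g-R$.** The closed set $F\setminus A$ contains at least $R$ heavy nodes, so $s(F\setminus A)\ge R\sqrt\lambda$. Lemma 4 and (2) give

$$
\frac{\lambda R^2}{12|F|}\le w(F\setminus A)\le\lambda|F|.
$$

The ratio of these bounds is at most $48b^{2j}$, and adding $\delta|F|$ to both only lowers it. By (∗), there are $O(j^3/\varepsilon)$ such entries.

**Entries with $|A|\ge g+R$.** If there are any, let $A_0$ consist of the first $g+R$ nodes of $F$. It is a rooted part of $F$, made of the heavy nodes of $F$ and the $R$ light nodes of $F$ with largest $u$. So every $z\in F\setminus A_0$ is light and has $\sqrt{u(z)}\le\sigma_v/R$. Thus

$$
w(F\setminus A_0)\le\sum_{z\in F\setminus A_0}u(z)\le\frac{\sigma_v}R\,s(F\setminus A_0)\le\frac{\sigma_v^2}R.
$$

By Lemma 1, some entry of size at most $g+R$ has value at most $2(\sigma_v^2/R+\delta|F|)$. Values decrease along the list, so every entry in this group obeys the same bound. Every value is also at least $\delta|F|$. Since $|F|\ge R$, the ratio of these bounds is at most

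$$
2+\frac{2\sigma_v^2}{\delta R^2}=2+24\,b^{2j}y_v^2 .
$$

By (∗), there are $O(\varepsilon^{-1}j^2(j+\log(1+y_v)))$ such entries.

The three groups together give (1). Capping, computing $\delta$, and converting the solution back by Lemma 3 all take $O(n)$ time. Lemma 2 and (3), applied with $\varepsilon/2$, prove part 2. $\square$

## 5. Small $k$

This section is needed only to match the dependence on $\varepsilon$ in the third row of the table. Return to the original weights. Let $U$ consist of the first $K=\min\{n,\ k+\lceil k(h+1)/\varepsilon\rceil\}$ nodes in the order of Section 4. We claim that

$$
w(S^*\setminus U)\le\varepsilon\,\mathrm{OPT}.
$$

This is trivial if $U=T$. Otherwise let $\mu=\min_{z\in U}u(z)$. At least $k(h+1)/\varepsilon$ nodes of $U$ lie outside $S^*$, so

$$
\frac{k(h+1)}\varepsilon\,\mu\le\sum_{z\notin S^*}u(z)\le(h+1)\,\mathrm{OPT}.
$$

The second inequality holds because each height contributes at most $\mathrm{OPT}$. Every node outside $U$ has weight at most $\mu$, so $w(S^*\setminus U)\le k\mu\le\varepsilon\,\mathrm{OPT}$, as claimed.

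Set all weights outside $U$ to zero and apply part 2. In terms of the original weights, the output $S$ satisfies

$$
\begin{aligned}
w(T\setminus S)&\le w(U\setminus S)+w(T\setminus U)\\
&\le(1+\varepsilon)\big(w(U\setminus S^*)+w(T\setminus U)\big)\\
&=(1+\varepsilon)\big(\mathrm{OPT}+w(S^*\setminus U)\big)\le(1+\varepsilon)^2\,\mathrm{OPT}.
\end{aligned}
$$

In this run, every subtree $T_z$ with $z\notin U$ has weight zero, also after capping. The list $\{\emptyset\}$ is $1$-good for such a subtree, so we use that list without entering the subtree. The proofs of Lemma 1 and of (1) are unaffected.

Only the $K$ nodes of $U$ are now processed. By the per-node bound in Lemma 2, the time is

$$
O(n+K\varepsilon^{-2}\log^7n)=O(n+k\varepsilon^{-3}\log^8n).
$$

Replacing $\varepsilon$ by $\varepsilon/3$ proves part 3. $\square$
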